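\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,cite,enumerate}
\usepackage{braket}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bU}{{\bf U}}
\newcommand{\ba}{{\bf a}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{Non-commutative graphs and quantum error correction for coupled oscillators without dark modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

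\begin{document}

\maketitle

\begin{abstract}
Information stored in coupled oscillators should survive the loss of some of them, whenever the loss occurs. The codes with this property are the anticliques of the non-commutative graph generated by the time orbits of coherent state projections. Amosov, Mokeev and Pechen found such anticliques for a two-mode oscillator in which one mode is dark, that is, decoupled from the noise. We show that no decoupling is needed. For every positive definite quadratic Hamiltonian of $n$ modes and every subsystem of $k$ modes with $n>3k$, the graph has anticliques of all finite ranks, spanned by states of finite energy. The threshold is sharp: for $k\le n\le 3k$ we construct a system with no anticlique. For an arbitrary quadratic Hamiltonian and an unknown position of the $k$ modes, $n>8k+2$ is sufficient, and $n>2k+1$ is sufficient on a bounded time interval. In the positive definite case, an anticlique of infinite rank exists if and only if there is a dark mode.
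\end{abstract}

\section{Introduction}

Quantum error correction protects information by placing it in a subspace on which the noise can be undone~\cite{Shor,KL}. For a channel with Kraus operators $V_j$, the subspaces with this property are determined by the closed span $\cV$ of the products $V_j^*V_l$, called the non-commutative graph of the channel~\cite{DSW}. They are the ranges of the projections $\bP$ that satisfy the Knill--Laflamme condition $\bP\cV\bP=\C\bP$~\cite{KL,BKK}. In finite dimension, such a projection exists whenever $\cV$ is small enough compared with the Hilbert space~\cite{KLV}. For oscillators both dimensions are usually infinite, and this comparison gives no information.

Amosov, Mokeev and Pechen~\cite{AMP} introduced infinite dimensional graphs generated by the orbits of projections under a Schr\"odinger evolution. They treated a two-mode oscillator and the coherent state projections of its relative mode, and obtained codes of infinite dimension. A multimode example generated by displacements was given in~\cite{AM1}, the errors behind such graphs were discussed in~\cite{AM2}, and a qubit coupled to one oscillator was treated in~\cite{AMP2}. In the examples of~\cite{AMP,AM1} the graph acts trivially on one mode, and the information is stored in that mode. Such dark modes have been characterized for general linear systems~\cite{Yamamoto,PDP,WuPang}. A generic quadratic Hamiltonian has none, because its evolution spreads the noise from one oscillator to all the others.

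In this work we consider the graphs of~\cite{AMP} for any number $n$ of modes, any quadratic Hamiltonian and any subsystem of $k$ modes. The main result is Theorem~\ref{main}: {\it an exact code exists for every positive definite Hamiltonian and every $k$-mode subsystem if and only if $n>3k$}. In that case there are codes of every finite dimension. We also give sufficient conditions for Hamiltonians that are indefinite, degenerate or time dependent. Without dark modes every code has finite dimension, and in general no code lies in a subspace of bounded energy. The problem therefore cannot be solved by truncating the Hilbert space.

Several known ideas enter the proofs. The first approximation to a code combines a classical code with Tverberg's theorem. This is the method of Knill, Laflamme and Viola~\cite{KLV}, applied to Fock states in~\cite{AAB}. Our classical code is a lattice of coherent states; for other codes built from phase space constellations see~\cite{GKP,Jain,Yang}. The approximation is made exact by an iteration in the spirit of Nash and Moser~\cite{Nash,Moser}. Its correction step, Lemma~\ref{correction}, is the main new tool. The proof of sharpness is modelled on the shadow inequalities of Rains~\cite{Rains}, which limit qubit codes to about $n/3$ erasures. MacWilliams identities for oscillators were developed in~\cite{Burchards}.

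Section~\ref{Prelim} contains the definitions and associates with each graph a cone in phase space. In Section~\ref{Sec:Cones} we construct anticliques for all sufficiently thin cones. Section~\ref{Sec:Threshold} establishes the threshold $n>3k$, Section~\ref{Sec:General} deals with arbitrary quadratic Hamiltonians, and Section~\ref{Sec:Maximal} with maximal anticliques. Open questions are listed in the Conclusion.

\section{Non-commutative graphs generated by quadratic dynamics}\label{Prelim}

We use the terminology of~\cite{ChoiEffros,DSW,Weaver,AMP}.

\begin{definition}
A {\bf non-commutative graph} is a linear space $\cV\subset B(\cH)$ that contains $\bI$ and is closed under adjoints. An orthogonal projection $\bP$ with $\rank\bP\ge2$ and $\bP\cV\bP=\C\bP$ is a {\bf quantum anticlique} for $\cV$. It is {\bf maximal} if its range is not properly contained in the range of another anticlique.
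\end{definition}

Let $\cH=L^2(\R^n)$, with annihilation operators $\ba_1,\dots,\ba_n$, vacuum $\ket{\rm vac}$ and number operator $\bN=\sum_j\ba_j^*\ba_j$. We regard the phase space $\C^n$ as a real Euclidean space and put
$$
\bW(z)=e^{z\cdot\ba^*-\bar z\cdot\ba},\qquad \sigma(\lambda,z)=2\,{\rm Im}\sum_j\bar\lambda_jz_j,\qquad e_\lambda(z)=e^{i\sigma(\lambda,z)}.
$$
The following facts are standard~\cite{Folland}:
\begin{equation}\label{weyl}
\bW(z)\bW(w)=e^{i\sigma(w,z)/2}\bW(z+w),\qquad \bW(\lambda)^*\bW(z)\bW(\lambda)=e_\lambda(z)\bW(z),
\end{equation}
and, for an operator $T$ of trace class,
\begin{equation}\label{planch}
\|T\|_2^2=\pi^{-n}\int_{\C^n}|\tr T\bW(z)|^2\,dz .
\end{equation}

A {\it quadratic Hamiltonian} $\bH$ is the Weyl quantization of a real quadratic form. The group $\bU_t=e^{-it\bH}$ satisfies $\bU_t^*\bW(z)\bU_t=\bW(S_tz)$, where $S_t=e^{tA}$ is a group of real linear symplectic maps. We call $\bH$ positive definite if the form is.

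A {\it $k$-mode subsystem} is a real subspace $L\subset\C^n$ of dimension $2k$ on which $\sigma$ is nondegenerate. An example is the phase space of any $k$ of the oscillators. A subsystem gives a factorization $\cH\cong\cH_L\otimes\cH_L'$ in which the operators $\bW(z)$, $z\in L$, act irreducibly on the first factor. Let $\ket\beta$, $\beta\in\C^k$, be the coherent states of this factor, and put ${\bf Q}^L_\beta=\ket\beta\bra\beta\otimes\bI$. Our object is the space
\begin{equation}\label{graph}
\cV(\bH,L)=\overline{\spn}\{\bU_t^*{\bf Q}^L_\beta\bU_t:\ t\in\R,\ \beta\in\C^k\}.
\end{equation}
All closures of operator spaces are taken in the weak$^*$ topology.

A {\it cone} will mean a nonempty closed set that is invariant under multiplication by all real numbers. For a cone $\Sigma\subset\C^n$ put
$$
\cV(\Sigma)=\overline{\spn}\{\bW(z):\ z\in\Sigma\}.
$$

\begin{proposition}\label{cone}
The space $\cV(\bH,L)$ is a non-commutative graph. It equals $\cV(\Sigma)$ for the cone $\Sigma=\Sigma(\bH,L)=\overline{\bigcup_{t}S_tL}$.
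\end{proposition}

\noindent{\bf Proof.} A trace class operator on $\cH_L$ is determined by its expectations in coherent states, and also by its characteristic function. Hence each of the families $\{{\bf Q}^L_\beta\}$ and $\{\bW(z):z\in L\}$ has the closed span $B(\cH_L)\otimes\bI$. Conjugating by $\bU_t$ and using the weak$^*$ continuity of $\bW$ gives the equality. Finally, $\bW(0)=\bI$ and $\bW(z)^*=\bW(-z)$. $\Box$

\medskip

Thus $\bP$ is an anticlique precisely when, at every time $t$, the state of the subsystem does not depend on the encoded state. By the Knill--Laflamme theorem, the loss of the subsystem at any time can then be corrected. The decoder is told the time of the loss, while the encoder does not know it. The graph of~\cite{AMP} is the case $\bH=\frac12({\bf p}_1^2+{\bf p}_2^2+({\bf q}_2-{\bf q}_1)^2)$ with $L$ the relative mode. There $L$ is invariant, so $\Sigma=L$.

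We shall also keep track of the energy of the codes.

\begin{definition}
A graph has {\bf growth exponent at least $\gamma_0>0$} if, for every $\gamma\in(0,\gamma_0)$ and all sufficiently large $E$, it has an anticlique $\bP$ of finite rank whose range consists of Schwartz functions and which satisfies
$$
\rank\bP\ge E^\gamma,\qquad \bP\bN\bP\le E\,\bP .
$$
\end{definition}

Such a graph has anticliques of every finite rank $K\ge2$, since one can pass to subprojections. The definition does not depend on the choice of linear canonical coordinates. Indeed, a change of coordinates preserves the Schwartz space and changes the form $\bN+\bI$ by at most a constant factor.

We denote by $B_r$ the closed ball of radius $r$ about the origin, and put $\Sigma_\eta=\{z:\dist(z,\Sigma)\le\eta\}$. A bounded set has {\it dimension at most $b$} if it can be covered by $O(\varepsilon^{-b})$ balls of radius $\varepsilon\le1$. A cone has dimension at most $b$ if its intersection with $B_1$ does.

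\section{Anticliques for cones of displacements}\label{Sec:Cones}

Throughout this section $\Sigma\subset\C^n$ is a cone and $F\subset\C^n$ is a real subspace of dimension $p$. Let $\pr$ be the real orthogonal projection onto $iF$, so that $\sigma(\lambda,z)=\sigma(\lambda,\pr z)$ for $\lambda\in F$. We assume that
\begin{equation}\label{thin}
F\cap\Sigma=\{0\},\qquad \pr(\Sigma\cap B_1)\ \mbox{has dimension at most $b$},\qquad 0\le b<p .
\end{equation}
The letters $c,C$ denote positive constants that depend only on these data and may change from line to line.

For a linear map $X:\C^K\to\cH$ define its {\it defect}
$$
\Delta_X(z)=X^*\bW(z)X-\frac{\tr X^*\bW(z)X}{K}\,I .
$$
Suppose that $K\ge2$, $X\ne0$ and $\Delta_X=0$ on $\Sigma$. Since $0\in\Sigma$, the map $X$ is then a multiple of an isometry, and the projection onto its range is an anticlique for $\cV(\Sigma)$. Our aim is to construct such a map.

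\subsection{Superpositions on a lattice}

Let $\Pi_r$ be the spectral projection of $\bN$ for $[0,r^2]$. We say that $X$ has {\it radius $r$} if $\Pi_rX=X$. It then also has every larger radius.

\begin{lemma}\label{local}
For $r\ge1$,
\begin{align}
\|\Pi_r\bW(z)\Pi_r\|&\le e^{-|z|^2/4}&&\mbox{if }|z|\ge8r,\label{far}\\
\|(\bI-\Pi_{4r})\bW(z)\Pi_r\|&\le e^{-r^2}&&\mbox{if }|z|\le r.\label{near}
\end{align}
\end{lemma}

\noindent{\bf Proof.} The operator $\bar z\cdot\ba$ preserves the range of $\Pi_r$ and has norm at most $r|z|$ on it. From $\bW(z)=e^{-|z|^2/2}e^{z\cdot\ba^*}e^{-\bar z\cdot\ba}$ we get $\|\Pi_r\bW(z)\Pi_r\|\le e^{-|z|^2/2+2r|z|}$, which implies~(\ref{far}). Next, $2^{\bN}e^{z\cdot\ba^*}=e^{2z\cdot\ba^*}2^{\bN}$, and $\|e^{w\cdot\ba^*}g\|=e^{|w|^2/2}\|e^{\bar w\cdot\ba}g\|$ for $g$ in the range of $\Pi_r$. Therefore, for $|z|\le r$,
$$
\|2^{\bN}\bW(z)\Pi_r\|\le2^{r^2}e^{3|z|^2/2+3r|z|}\le e^{6r^2}.
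$$
Since $2^{-16}e^6<e^{-1}$, this gives~(\ref{near}). $\Box$

\medskip

By~(\ref{thin}) there is $\delta\in(0,1]$ such that $\dist(\lambda,\Sigma)\ge\delta|\lambda|$ for $\lambda\in F$. Let $\Gamma_r$ be a cubic lattice in $F$ with spacing $9r/\delta$. Its nonzero points lie at distance at least $9r$ from $\Sigma$.

\begin{lemma}\label{super}
Let $R\ge r\ge1$, and let $X_\lambda:\C^K\to\cH$, $\lambda\in\Gamma_r\cap B_R$, have radius $r$. Put
$$
X=\Pi_{4R}\sum_\lambda\bW(\lambda)X_\lambda,\qquad s=\sum_\lambda\|X_\lambda\| .
$$
Then $\|X\|\le s$, and for $z\in\Sigma_1$
$$
\Bigl\|X^*\bW(z)X-\sum_\lambda e_\lambda(z)X_\lambda^*\bW(z)X_\lambda\Bigr\|\le3s^2e^{-r^2}.
$$
\end{lemma}

\noindent{\bf Proof.} By~(\ref{near}), omitting $\Pi_{4R}$ changes $X^*\bW(z)X$ by at most $2s^2e^{-R^2}$. In the resulting double sum, the diagonal terms are given by~(\ref{weyl}). For $\lambda\ne\lambda'$ the operator $\bW(\lambda)^*\bW(z)\bW(\lambda')$ equals $\bW(z-\lambda+\lambda')$ up to a phase, and $|z-\lambda+\lambda'|\ge9r-1\ge8r$. By~(\ref{far}) these terms contribute at most $s^2e^{-16r^2}$. $\Box$

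\medskip

The weights of our superpositions come from the next lemma. It uses Tverberg's theorem~\cite{Tverberg}: any family of at least $(M-1)(D+1)+1$ points of $\R^D$ can be divided into $M$ parts whose convex hulls have a common point. Given sets $\Lambda_j$ and numbers $c_\lambda$, we write $f_j=\sum_{\lambda\in\Lambda_j}c_\lambda e_\lambda$.

\begin{lemma}\label{trig}
There is $C_0\ge1$ with the following property. For $r\ge6$ and an integer $M\ge1$ put
$$
R=R(r,M)=C_0(Mr^{4p})^{1/(p-b)},\qquad \Omega=\Sigma_{1/R}\cap B_{8r}.
$$
Then $\Gamma_r\cap B_R$ has at most $R^p$ points, and the following statements hold.
\begin{enumerate}[(a)]
\item There are disjoint sets $\Lambda_1,\dots,\Lambda_M\subset\Gamma_r\cap B_R$ and weights $c_\lambda\ge0$ with sum $1$ on each set, such that $0\in\Lambda_1$, $c_0\ge R^{-p}$, and $|f_j-f_1|\le2e^{-r^2}$ on $\Omega$ for all $j$.
\item There are disjoint sets $\Lambda_1,\dots,\Lambda_M\subset(\Gamma_r\cap B_R)\setminus\{0\}$ and numbers $c_\lambda\in[-1,1]$, such that $|f_j-1|\le R^pe^{-r^2}$ on $\Omega$ for all $j$.
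\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} The bound on the number of points holds because $R\ge r\ge6$ and the spacing is at least $54$. The set $\Lambda=\Gamma_r\cap B_{R/2}$ has at least $c(R/r)^p$ points.

By~(\ref{thin}) and scaling, $\pr(\Sigma\cap B_{9r})$ is covered by at most $C(rR)^b$ balls of radius $1/R$. Let $w_\nu$ be their centres. For $z\in\Omega$ choose $\nu$ with $|\pr z-w_\nu|\le2/R$. For all $\lambda\in\Lambda$ we have
$$
e_\lambda(z)=e_\lambda(w_\nu)\,e^{i\sigma(\lambda,\pr z-w_\nu)},\qquad |\sigma(\lambda,\pr z-w_\nu)|\le2 .
$$
Put $m=\lceil r^2\rceil$. Replacing the last exponential by its Taylor polynomial of degree $m-1$ gives an error of at most $2^m/m!\le e^{-r^2}$. Let $v(\lambda)\in\R^D$ list the real and imaginary parts of all the numbers $\lambda^\alpha e_\lambda(w_\nu)$, where $\lambda^\alpha$ runs over the monomials of degree less than $m$ in the real coordinates of $F$. For real numbers $t_\lambda$ we conclude that
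\begin{equation}\label{moments}
\sum_{\lambda\in\Lambda}t_\lambda v(\lambda)=0\quad\Longrightarrow\quad\Bigl|\sum_{\lambda\in\Lambda}t_\lambda e_\lambda\Bigr|\le e^{-r^2}\sum_{\lambda\in\Lambda}|t_\lambda|\quad\mbox{on }\Omega .
\end{equation}
Here $D\le Cm^p(rR)^b\le Cr^{3p}R^b$, whereas $|\Lambda|\ge cC_0^{p-b}Mr^{3p}R^b$. We fix $C_0$ so large that $|\Lambda|\ge M(D+1)$.

(a) Tverberg's theorem gives disjoint sets $\Lambda_j\subset\Lambda$ and probability weights on them such that $\sum_{\Lambda_j}c_\lambda v(\lambda)$ does not depend on $j$. The bound on $f_j-f_1$ follows from~(\ref{moments}). Translate all the sets so that the point of $\Lambda_1$ with the largest weight moves to $0$. They stay in $\Gamma_r\cap B_R$, and all the $f_j$ are multiplied by the same function of modulus one.

(b) Choose $\Lambda_1,\dots,\Lambda_M$ successively. At step $j$ consider the vectors $v(\lambda)$ of the points of $\Lambda$ not yet used. Among them choose a basis of their span with the largest volume, and let $\Lambda_j$ be the corresponding set of points. Each step uses at most $D$ points, so some point $\lambda_0$ is never used. By Cramer's rule and maximality of the volume, for every $j$ we have $v(\lambda_0)=\sum_{\Lambda_j}c_\lambda v(\lambda)$ with $|c_\lambda|\le1$. By~(\ref{moments}), $|f_j-e_{\lambda_0}|\le R^pe^{-r^2}$ on $\Omega$. It remains to translate all the sets by $-\lambda_0$. $\Box$

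\subsection{The correction step}

We now show that a small defect can be cancelled, up to a much smaller one, by adding a small term of higher energy.

\begin{lemma}\label{correction}
There are constants $\kappa\ge2$ and $\rho_*\ge2$ with the following property. Let $\rho\ge\rho_*$, $K\le\rho^{2n}$ and $e^{-\rho}\le\varepsilon\le1$. Suppose that $X:\C^K\to\cH$ has radius $\rho$, that $\|X\|\le2$, and that $\|\Delta_X\|\le\varepsilon$ on $\Sigma_{1/\rho}$. Then there is a map $Y:\C^K\to\cH$ of radius $\rho^\kappa$ such that
$$
\|Y\|^2\le\rho^\kappa\varepsilon,\qquad \|\Delta_{X+Y}\|\le e^{-\rho}\quad\mbox{on }\Sigma_{\rho^{-\kappa}} .
$$
\end{lemma}

\noindent{\bf Proof.} We take $\rho$ large. Call a quantity {\it negligible} if its norm is at most $\rho^Ce^{-\rho^2}$, uniformly on the set in question, and write $\approx$ for equality up to such a quantity. Multiplication by $\rho^C$ and summation of $\rho^C$ terms preserve negligibility. For large $\rho$, a negligible quantity is smaller than $e^{-\rho}\le\varepsilon$.

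\smallskip
{\it Step 1: decomposition of the defect.} Put $r=4\rho^4$. We shall find $M\le\rho^C$ maps $G_j:\C^K\to\cH$ of radius $r$ and signs $s_j=\pm1$ such that
\begin{equation}\label{decomp}
\|G_j\|^2\le\rho^C\varepsilon,\qquad \Delta_X\approx\sum_{j=1}^Ms_j\Delta_{G_j}\quad\mbox{on }\Sigma_{1/(4\rho)} .
\end{equation}

Let $\mathcal A=\Sigma_{1/(2\rho)}\cap B_{9\rho}$. Let $\theta$ be the convolution of the indicator of $\mathcal A$ with the probability density proportional to $e^{-\rho^5|z|^2}$. The mass of this density outside $B_{1/(4\rho)}$ is at most $2^ne^{-\rho^3/32}$. Hence $0\le\theta\le1$, $\theta\approx0$ outside $\Sigma_{1/\rho}$, and $\theta\approx1$ on $\Sigma_{1/(4\rho)}\cap B_{8\rho}$. Moreover, $\|\Delta_X\|\le8$ everywhere, and $\|\Delta_X(z)\|\le8e^{-|z|^2/4}$ outside $B_{8\rho}$ by~(\ref{far}). It follows that
\begin{equation}\label{cutoff}
\theta\Delta_X\approx\Delta_X\quad\mbox{on }\Sigma_{1/(4\rho)},\qquad \int_{\C^n}\|\theta\Delta_X\|^2dz\le\rho^C\varepsilon^2 .
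\end{equation}
Fourier inversion gives
$$
\theta(z)=\int_{\C^n}h(\lambda)e_\lambda(z)\,d\lambda,\qquad h(\lambda)=\pi^{-2n}e^{-|\lambda|^2/\rho^5}\int_{\mathcal A}e_\lambda(-w)\,dw .
$$
The function $h$ is real because $\mathcal A=-\mathcal A$. The integral of $|h|$ is at most $\rho^C$, and its part over $|\lambda|>\rho^4$ is negligible.

For a trace class operator $T$ on $\cH\otimes\C^K$ define the matrix function
$$
\widehat T(z)_{ll'}=\tr\bigl[T\,(\bW(z)\otimes\ket l\bra{l'})\bigr].
$$
Identify a map $G:\C^K\to\cH$ with the vector $\ket{\vec G}=\sum_lG\ket l\otimes\ket l$. Then $\|G\|\le\|\vec G\|\le\sqrt K\|G\|$, and the matrix function of $\ket{\vec G}\bra{\vec G}$ is $G^*\bW(z)G$. Consequently the Hermitian operator
$$
T_0=\ket{\vec X}\bra{\vec X}-K^{-1}XX^*\otimes I
$$
satisfies $\widehat T_0=\Delta_X$, $\|T_0\|_1\le8K$ and $T_0=\Pi_\rho T_0\Pi_\rho$. Here and below, operators on $\cH$ act on the first factor. Define the Hermitian operators
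$$
T_1=\int_{\C^n}h(\lambda)\bW(\lambda)T_0\bW(\lambda)^*d\lambda,\qquad T_2=\Pi_rT_1\Pi_r .
$$
By~(\ref{weyl}), $\widehat T_1=\theta\Delta_X$. Formula~(\ref{planch}), applied to each block of $T_1$, and~(\ref{cutoff}) give $\|T_2\|\le\|T_1\|_2\le\rho^C\varepsilon$. Applying~(\ref{near}) with radius $\rho^4$ for $|\lambda|\le\rho^4$ shows that $\|T_1-T_2\|_1$ is negligible. Thus $\widehat T_2\approx\Delta_X$ on $\Sigma_{1/(4\rho)}$. Write the spectral decomposition of $T_2$ as $\sum_{j=1}^Ms_j\ket{\vec G_j}\bra{\vec G_j}$, where $M=K\rank\Pi_r$ and zero terms are allowed. Taking the traceless part of $\widehat T_2$ gives~(\ref{decomp}).

\smallskip
{\it Step 2: change of sign.} Apply Lemma~\ref{trig}(a) with $K^2$ sets, and let $R=R(r,K^2)\le\rho^C$. Let $u_1=I,u_2,\dots,u_{K^2}$ be the discrete Heisenberg--Weyl unitaries on $\C^K$. They satisfy $\sum_lu_l^*\Delta u_l=0$ for every traceless matrix $\Delta$. For $G=G_j$ apply Lemma~\ref{super} to the maps
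$$
X_\lambda=(c_\lambda/c_0)^{1/2}Gu_l,\qquad \lambda\in\Lambda_l\setminus\{0\},
$$
all other $X_\lambda$ being zero. We obtain a map $G^-$ of radius $4R$ with $\|G^-\|\le\rho^C\|G\|$. The omitted term $\lambda=0$ would have contributed $\Delta_G$. Hence on $\Sigma_{1/R}$
$$
\Delta_G+\Delta_{G^-}\approx\frac1{c_0}\sum_lf_l\,u_l^*\Delta_Gu_l\approx\frac{f_1}{c_0}\sum_lu_l^*\Delta_Gu_l=0 .
$$
The second relation holds in $B_{8r}$ by Lemma~\ref{trig}(a). It holds outside $B_{8r}$ because $\Delta_G$ is negligible there by~(\ref{far}). Setting $G_j^+=G_j$, we have
\begin{equation}\label{sign}
\Delta_{G_j^\pm}\approx\pm\Delta_{G_j}\quad\mbox{on }\Sigma_{1/R}.
\end{equation}

\smallskip
{\it Step 3: cancellation.} Put $r'=4R$ and $R'=R(r',M)\le\rho^C$. From now on $\Lambda_j$, $c_\lambda$ and $f_j$ are given by Lemma~\ref{trig}(b) for $r'$ and $M$. For $\lambda\in\Lambda_j$ put $X_\lambda=|c_\lambda|^{1/2}G_j^\pm$, where the sign is that of $-s_jc_\lambda$. Define
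$$
Y=\Pi_{4R'}\sum_{j=1}^M\sum_{\lambda\in\Lambda_j}\bW(\lambda)X_\lambda .
$$
Then $Y$ has radius $4R'$, and $\|Y\|^2\le\rho^C\varepsilon$. No $\Lambda_j$ contains the origin, so we can place $X$ there and apply Lemma~\ref{super} on the lattice $\Gamma_{r'}$. Together with~(\ref{sign}) and~(\ref{decomp}), it gives on $\Sigma_{1/R'}$
$$
\Delta_{X+Y}\approx\Delta_X-\sum_js_jf_j\Delta_{G_j}\approx\Delta_X-\sum_js_j\Delta_{G_j}\approx0 .
$$
The middle relation follows from Lemma~\ref{trig}(b) in $B_{8r'}$ and from~(\ref{far}) outside this ball. The lemma follows on choosing $\kappa$ and $\rho_*$ sufficiently large. $\Box$

\subsection{Exact anticliques}

\begin{theorem}\label{criterion}
Under assumption~(\ref{thin}), the graph $\cV(\Sigma)$ has growth exponent at least $(p-b)/2$.
\end{theorem}

\noindent{\bf Proof.} Let $0<\gamma<(p-b)/2$, and choose $\tau>0$ with $\gamma+4p\tau<(p-b)/2$. For large $E$ put
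$$
K=\lceil E^\gamma\rceil,\qquad r=E^\tau,\qquad R=R(r,K)=o(\sqrt E).
$$
Take $K$ sets from Lemma~\ref{trig}(a), and apply Lemma~\ref{super} to the maps $X_\lambda=\sqrt{c_\lambda}\ket{\rm vac}\bra l$, $\lambda\in\Lambda_l$. We have
$$
\sum_\lambda e_\lambda(z)X_\lambda^*\bW(z)X_\lambda=e^{-|z|^2/2}\,{\rm diag}\bigl(f_1(z),\dots,f_K(z)\bigr),
$$
and the Gaussian factor is less than $e^{-r^2}$ outside $B_{8r}$. So we obtain a map $X^{(0)}$ of radius $\rho_0=4R$ such that on $\Sigma_{1/R}$
$$
\bigl\|X^{(0)*}\bW(z)X^{(0)}-e^{-|z|^2/2}f_1(z)I\bigr\|\le5R^{2p}e^{-r^2}.
$$
In particular $\|X^{(0)}\|\to1$ as $E\to\infty$. For large $E$, the defect of $X^{(0)}$ is at most $\varepsilon_0=e^{-r}$ on $\Sigma_{1/\rho_0}$. Note that $\varepsilon_0\ge e^{-\rho_0}$ and $K\le R^{p-b}\le\rho_0^{2n}$.

Put $\rho_{j+1}=\rho_j^\kappa$ and $\varepsilon_{j+1}=e^{-\rho_j}$. For every integer $m\ge0$ the sum
$$
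\alpha_m=\sum_{j\ge0}(2\rho_{j+1})^{m+1}\varepsilon_j^{1/2}=(2\rho_0^\kappa)^{m+1}e^{-r/2}+\sum_{j\ge0}(2\rho_j^{\kappa^2})^{m+1}e^{-\rho_j/2}
$$
is finite and tends to zero as $E\to\infty$. Apply Lemma~\ref{correction} successively to the triples $(X^{(j)},\rho_j,\varepsilon_j)$, and put $X^{(j+1)}=X^{(j)}+Y^{(j)}$. The condition $\|X^{(j)}\|\le2$ persists, since the norms of the corrections add up to at most $\alpha_0$. As $Y^{(j)}$ has radius $\rho_{j+1}$,
$$
\sum_{j\ge0}\|(\bN+\bI)^{m/2}Y^{(j)}\|\le\alpha_m .
$$
Hence $X=\lim X^{(j)}$ exists, and its range lies in the domain of every power of $\bN$, that is, in the Schwartz space. Since $\varepsilon_j\to0$, the defect of $X$ vanishes on $\Sigma$. Finally,
$$
\|X\|=1+o(1),\qquad \|\bN^{1/2}X\|\le2\rho_0+\alpha_1=o(\sqrt E).
$$
So $X/\|X\|$ is an isometry, and the projection onto its range is the required anticlique. $\Box$

\section{Operator graphs and maximal anticliques for $n$ coupled oscillators}

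\subsection{The threshold $n>3k$}\label{Sec:Threshold}

We start with the obstruction. Consider the cone
$$
\mathcal C=\{z\in\C^3:\ |z_1|^2=|z_2|^2+|z_3|^2\}.
$$

\begin{lemma}\label{shadow}
For every $k\ge1$, the graph $\cV(\mathcal C^k)$ on $3k$ modes has no anticlique.
\end{lemma}

\noindent{\bf Proof.} In $\cH\otimes\cH$ introduce the difference modes $(\ba_j\otimes\bI-\bI\otimes\ba_j)/\sqrt2$, and let $\bW_-$ denote their displacement operators. Then $\bW(z)\otimes\bW(-z)=\bW_-(\sqrt2z)$. The swap $\bf S$ of the two copies of $\cH$ is the parity of the total number of quanta in the difference modes.

First let $k=1$. Parametrize $\mathcal C$ by $z=\sqrt{s/2}\,(\zeta,v)$, where $s\ge0$ and $\zeta\in\C$, $v\in\C^2$ are unit vectors. Let $d\mu=s\,ds\,d\zeta\,dv$, with the uniform probability measures for $\zeta$ and $v$. The average of $\bW_-(\sqrt s(\zeta,v))$ over $\zeta$ and $v$ commutes with the action of $U(1)\times U(2)$ on the difference modes. In their Fock space, consider the subspaces with $l$ quanta in the first mode and $m$ quanta in the other two. They carry irreducible, pairwise inequivalent representations of this group. The average is therefore a scalar on each of them, and the scalar can be computed as a normalized trace at $\zeta=1$, $v=(1,0)$.

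For one mode, $\bra l\bW(w)\ket l=e^{-|w|^2/2}{\mathsf L}_l(|w|^2)$, where ${\mathsf L}_l$ is the Laguerre polynomial~\cite{Folland}. We also use the identities~\cite{Szego}
$$
\sum_{j=0}^m{\mathsf L}_j={\mathsf L}^{(1)}_m,\qquad \int_0^\infty{\mathsf L}^{(1)}_l(s){\mathsf L}^{(1)}_m(s)\,se^{-s}ds=(m+1)\delta_{l,m}.
$$
The scalar equals $e^{-s}{\mathsf L}_l(s){\mathsf L}^{(1)}_m(s)/(m+1)$. Since ${\mathsf L}_l={\mathsf L}^{(1)}_l-{\mathsf L}^{(1)}_{l-1}$, its integral against $s\,ds$ is
$$
\delta_{l,m}-\delta_{l,m+1}.
$$
This number is either $0$ or $(-1)^{l+m}$, which is the eigenvalue of $\bf S$.

For general $k$, let $\mu$ be the product measure on $\mathcal C^k$. Taking tensor products, we find an orthogonal projection $\Theta$ commuting with $\bf S$ such that
\begin{equation}\label{identity}
\int\langle\phi,\bW(z)\psi\rangle\langle\phi',\bW(-z)\psi'\rangle\,d\mu(z)=\langle\phi\otimes\phi',\Theta{\bf S}(\psi\otimes\psi')\rangle
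\end{equation}
for all finite linear combinations of number states. The choice $\phi'=\psi$, $\psi'=\phi$ gives $\int|\langle\phi,\bW(z)\psi\rangle|^2d\mu\le\|\phi\|^2\|\psi\|^2$. By Fatou's lemma this bound holds for all vectors. By the Cauchy--Schwarz inequality both sides of~(\ref{identity}) are then continuous, so~(\ref{identity}) also holds for all vectors.

Suppose that $\bP\bW(z)\bP=\chi(z)\bP$ on $\mathcal C^k$, and that $\phi,\psi$ are orthonormal vectors in the range of $\bP$. Then~(\ref{identity}) gives
$$
\|\Theta(\phi\otimes\psi)\|^2=\int|\langle\phi,\bW(z)\psi\rangle|^2d\mu=0 .
$$
A second application of~(\ref{identity}) gives
$$
\int|\chi|^2d\mu=\int\langle\phi,\bW(z)\phi\rangle\langle\psi,\bW(-z)\psi\rangle\,d\mu=\langle\phi\otimes\psi,{\bf S}\Theta(\phi\otimes\psi)\rangle=0 .
$$
This is impossible, because $\chi$ is continuous, $\chi(0)=1$, and every neighbourhood of $0$ has positive measure. $\Box$

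\begin{theorem}\label{main}
Let $n\ge k\ge1$.
\begin{enumerate}[(i)]
\item If $n>3k$, then for every positive definite quadratic Hamiltonian $\bH$ of $n$ modes and every $k$-mode subsystem $L$, the graph $\cV(\bH,L)$ has anticliques of every finite rank $K\ge2$. Its growth exponent is at least $(n-3k)/2$.
\item If $n\le3k$, then there are a positive definite quadratic Hamiltonian $\bH$ of $n$ modes and a $k$-mode subsystem $L$ such that $\cV(\bH,L)$ has no anticlique.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof.} (i) By Williamson's theorem~\cite{Williamson}, in suitable canonical coordinates
\begin{equation}\label{normal}
\bH=\sum_{j=1}^n\omega_j\Bigl(\ba_j^*\ba_j+\frac12\Bigr),\qquad \omega_j>0,\qquad (S_tz)_j=e^{i\omega_jt}z_j .
\end{equation}
Hence $\Sigma(\bH,L)$ lies in the cone $\Sigma=\T^nL$, where the torus $\T^n$ multiplies the coordinates by phases. It suffices to treat $\cV(\Sigma)$.

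Write $\sigma=\sum_j\sigma_j$, where $\sigma_j$ involves only the $j$th mode. The exterior power
$$
\sigma^{\wedge k}=k!\sum_{|J|=k}\ \bigwedge_{j\in J}\sigma_j
$$
is nonzero on $L$, so one of its terms is nonzero on $L$. For this set $J$ the map $z\mapsto(z_j)_{j\in J}$ is injective on $L$. Put
$$
F=\{z\in\C^n:\ z_j=0\mbox{ for all }j\in J\}.
$$
The space $F$ is invariant under $\T^n$ and meets $L$ only at $0$. Thus $F\cap\Sigma=\{0\}$, and $p=2(n-k)$. The projection $\pr$ erases the coordinates in $J$. Hence $\pr(\Sigma\cap B_1)$ is a Lipschitz image of $\T^{n-k}\times(L\cap B_1)$ and has dimension at most $b=n+k$. Since $p-b=n-3k>0$, Theorem~\ref{criterion} applies.

(ii) Let $n=3k$. Put
$$
L_0=\{(x+iy,\,x,\,y):\ x,y\in\R\}\subset\C^3,\qquad L=L_0^k .
$$
The second and third coordinates are real on $L_0$ and do not contribute to $\sigma$, so $L$ is a $k$-mode subsystem. Clearly $\T^3L_0=\mathcal C$. Take the Hamiltonian~(\ref{normal}) with rationally independent frequencies. By Kronecker's theorem the group $S_t$ is dense in $\T^n$. Thus $\Sigma(\bH,L)=\mathcal C^k$, and Lemma~\ref{shadow} applies.

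If $k\le n<3k$, delete from this system $3k-n$ of the $2k$ modes whose coordinates are real on $L$. The image of $L$ is still a $k$-mode subsystem, and the new cone is the image of $\mathcal C^k$. An anticlique for the new system, tensored with the vacuum projection of the deleted modes, would be an anticlique for $\cV(\mathcal C^k)$. $\Box$

\medskip

The codes in part (i) depend on the normal modes of $\bH$ but not on its frequencies. They remain exact if the frequencies are unknown or vary in time.

\subsection{Arbitrary quadratic Hamiltonians}\label{Sec:General}

We now drop positive definiteness, so that free particles, as in~\cite{AMP}, and unstable modes are allowed. We also let the position of the noise be unknown to the encoder. For a finite family $\mathfrak L$ of $k$-mode subsystems and a set of times $\mathcal T$ put
$$
\cV(\bH,\mathfrak L,\mathcal T)=\overline{\spn}\{\bU_t^*{\bf Q}^L_\beta\bU_t:\ L\in\mathfrak L,\ t\in\mathcal T,\ \beta\in\C^k\}.
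$$
For example, $\mathfrak L$ may consist of all sets of $k$ oscillators. If $\bH$ depends on time, $\bU_t$ denotes its propagator. As in Proposition~\ref{cone}, this graph equals $\cV(\Sigma)$, where $\Sigma$ is the closure of the union of the spaces $S_tL$.

\begin{lemma}\label{avoid}
\begin{enumerate}[(a)]
\item Let $d$ be an integer. A cone of dimension at most $d$ in a real Euclidean space meets some subspace of codimension at most $d$ only at $0$.
\item Given finitely many real subspaces $L\subset\C^m$ of dimension at most $\ell$, there is a subspace $F$ of real codimension at most $2\ell$ such that $F\cap\T^mL=\{0\}$ for each of them.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} (a) We use induction on the dimension of the space. If it is at most $d$, take the zero subspace. Otherwise some line meets the cone only at $0$. The orthogonal projection $q$ along this line satisfies $|qz|\ge c|z|$ on the cone. The image of the cone is therefore closed and has dimension at most $d$. Take the preimage under $q$ of the subspace given by the induction hypothesis.

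(b) If $m\le\ell$, take $F=\{0\}$. Otherwise, for a large number $\tau$, let
$$
F=\Bigl\{z\in\C^m:\ \sum_{j=1}^mj^\nu\tau^jz_j=0,\quad \nu=0,\dots,\ell-1\Bigr\}.
$$
Any $\ell$ columns of the matrix $(j^\nu)$ are independent. So on $F$ any $\ell$ of the numbers $\tau^jz_j$ are linear combinations of the others, with coefficients independent of $\tau$. It follows that for $0\ne z\in F$ the $\ell+1$ largest of the numbers $\tau^j|z_j|$ are positive, and their ratios are bounded independently of $z$ and $\tau$.

Suppose that also $|z_j|=|x_j|$ for all $j$, where $x\in L$. For each of these $\ell+1$ indices choose ${\rm Re}\,x_j$ or ${\rm Im}\,x_j$, whichever is larger in modulus. The $\ell+1$ real functionals so chosen are linearly dependent on $L$. There are finitely many choices of $L$ and of the functionals, and we can fix a nontrivial relation for each choice before choosing $\tau$. At $x$, the nonzero terms of the relation have sizes comparable to a common multiple of $\tau^{-j}$. For large $\tau$, the term with the smallest index exceeds the sum of the others. This is a contradiction. $\Box$

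\begin{theorem}\label{general}
Let $\mathfrak L$ be a finite family of $k$-mode subsystems of a system of $n$ modes.
\begin{enumerate}[(i)]
\item Let $\bH(t)$, $0\le t\le t_0$, be quadratic Hamiltonians with continuous coefficients. If $n>2k+1$, then $\cV(\bH,\mathfrak L,[0,t_0])$ has growth exponent at least $n-2k-1$.
\item Let $\bH$ be any quadratic Hamiltonian. If $n>8k+2$, then $\cV(\bH,\mathfrak L,\R)$ has growth exponent at least $(n-8k-2)/2$.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof.} (i) The maps $S_t$ are Lipschitz in $t$ and have uniformly bounded inverses. Hence $\Sigma$ has dimension at most $b=2k+1$. Lemma~\ref{avoid}(a) gives $F$ with $p\ge2n-2k-1$, and Theorem~\ref{criterion} applies.

(ii) Let $S_t=e^{tA}$. Split the phase space into invariant real subspaces $Z_1\oplus Z_2$ of dimensions $2n_1$ and $2n_2$. Here $Z_1$ corresponds to the algebraically simple eigenvalues $\pm i\omega$, $\omega>0$, and $Z_2$ to the rest of the spectrum of $A$. We identify $Z_1$ with $\C^{n_1}$ so that $S_t$ acts on it by phases.

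Write $A=A'+A''$, where $A'$ acts as $i\,{\rm Im}\,\xi$ on the generalized eigenspace of each eigenvalue $\xi$. The real maps $A'$ and $A''$ commute, and $A''$ has real spectrum and vanishes on $Z_1$. Let $m$ be the number of distinct positive values of ${\rm Im}\,\xi$ on $Z_2$. The spectrum of $A$ is symmetric about both axes, so each of these values accounts for at least four real dimensions of $Z_2$. Thus $2m\le n_2$. The maps $e^{tA'}$ lie in a torus $\T^{n_1}\times\T^m$, whose factors act linearly on $Z_1$ and $Z_2$.

We claim that for any subspace $L'$ of dimension at most $2k$, the cone $\overline{\bigcup_te^{tA''}L'}$ has dimension at most $2k+1$. The entries of the orthogonal projection onto $e^{tA''}L'$ are bounded quotients of finite sums $\sum_\nu g_\nu(t)e^{\xi_\nu t}$, with real polynomials $g_\nu$ and real $\xi_\nu$. A nonzero sum of this kind has finitely many real zeros. Applying this to the numerators of the derivatives, we see that each entry has finitely many intervals of monotonicity. The curve of projections therefore has finite length and can be covered by $O(1/\varepsilon)$ balls of radius $\varepsilon$. This proves the claim.

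It follows that $\Sigma$ has dimension at most $b=n_1+m+2k+1$. Applying the claim to the $Z_2$-components of the spaces $L$ shows that the $Z_2$-component of $\Sigma$ lies in a cone of dimension at most $m+2k+1$. The $Z_1$-component lies in a finite union of cones $\T^{n_1}L'$ with $\dim L'\le2k$. Lemma~\ref{avoid} gives subspaces $F_1\subset Z_1$ and $F_2\subset Z_2$, of codimensions at most $4k$ and $m+2k+1$, that meet these components only at $0$. Then $F=F_1\oplus F_2$ meets $\Sigma$ only at $0$, and
$$
p-b\ge2n-n_1-2m-8k-2\ge n-8k-2 .
$$
Theorem~\ref{criterion} completes the proof. $\Box$

\medskip

The condition in part (i) is optimal to within one mode. Indeed, let $k\le n\le2k$, and let $\mathfrak L$ consist of all sets of $k$ oscillators. Divide the oscillators into two groups of at most $k$, and regard vectors of $\cH$ as Hilbert--Schmidt operators between the two factors. Already at $t=0$, two orthonormal code vectors would satisfy $\phi^*\psi=0$ and $\phi\phi^*=\psi\psi^*$, whence $\phi=0$. This is the usual no-cloning obstruction.

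\subsection{Maximal anticliques}\label{Sec:Maximal}

Let $\bH$ be positive definite, and let $Z$ be the real linear span of $\Sigma(\bH,L)$. The space $Z$ is invariant under $A$, and by~(\ref{normal}) we have $\sigma(z,Az)=2\sum_j\omega_j|z_j|^2>0$ for $z\ne0$. Hence $Z$ is a subsystem. The modes of its symplectic complement are the {\it dark modes}. If there are none, the graph generates all of $B(\cH)$ as a von Neumann algebra.

\begin{theorem}\label{maximal}
If a cone $\Sigma$ spans $\C^n$ over $\R$, then every anticlique for $\cV(\Sigma)$ has finite rank and lies under a maximal anticlique. Consequently, for positive definite $\bH$ the graph $\cV(\bH,L)$ has an anticlique of infinite rank if and only if there is a dark mode. If $n>3k$ and there is no dark mode, it has maximal anticliques of arbitrarily large finite rank.
\end{theorem}

\noindent{\bf Proof.} Let $\bP\bW(z)\bP=\chi(z)\bP$ on $\Sigma$. Then
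$$
\|(\bW(z)-\bI)\bP\|^2=2-2\,{\rm Re}\,\chi(z)\to0\quad\mbox{as }z\to0\mbox{ in }\Sigma .
$$
Choose a real basis of $\C^n$ in $\Sigma$. For unitaries $V_j$ we have $\|(V_1\cdots V_{2n}-\bI)\bP\|\le\sum_j\|(V_j-\bI)\bP\|$. Together with~(\ref{weyl}), this shows that $\|(\bW(z)-\bI)\bP\|\to0$ as $z\to0$ in $\C^n$. Let $T_\eta$ be the average of $\bW(z)$ over $B_\eta$. Then $T_\eta\bP\to\bP$ in norm as $\eta\to0$. By~(\ref{planch}) and duality, $T_\eta$ is a Hilbert--Schmidt operator. So the projection $\bP$ is compact and has finite rank.

If $\bP$ lay under no maximal anticlique, there would be an infinite strictly increasing sequence of anticliques above it, all with the same function $\chi$. Its strong limit would be an anticlique of infinite rank, which we have excluded.

If there is a dark mode, then $\cV(\bH,L)\subset B(\cH_Z)\otimes\bI$ with an infinite dimensional second factor. As in~\cite{AMP}, the projection $\ket g\bra g\otimes\bI$ is then an anticlique for any unit vector $g\in\cH_Z$. The last assertion follows from Theorem~\ref{main}. $\Box$

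\medskip

The next statement shows that the construction of Section~\ref{Sec:Cones} cannot in general stop after finitely many steps.

\begin{proposition}\label{nofinite}
Let $\bH$ be positive definite with rationally independent frequencies, and suppose that there is no dark mode. Then no anticlique for $\cV(\bH,L)$ lies under the spectral projection of $\bH$ for a bounded interval.
\end{proposition}

\noindent{\bf Proof.} We use the coordinates~(\ref{normal}), in which $\Sigma(\bH,L)=\T^nL$. No coordinate vanishes identically on $L$, so $L$ contains a point $w$ with all $w_j\ne0$. An anticlique of the stated kind would contain in its range orthonormal vectors $\phi=f(\ba^*)\ket{\rm vac}$ and $\psi=g(\ba^*)\ket{\rm vac}$, where $f$ and $g$ are polynomials. The function
$$
e^{|z|^2/2}\langle\phi,\bW(z)\psi\rangle=\langle e^{\bar z\cdot\ba}\phi,e^{-\bar z\cdot\ba}\psi\rangle
$$
is a polynomial in $z,\bar z$ that vanishes on the cone $\T^nL$. So does its highest homogeneous part $\overline{f_*(\bar z)}\,g_*(-\bar z)$, where $f_*$ and $g_*$ are the highest homogeneous parts of $f$ and $g$. On the torus $\T^nw$ this is a product of two nonzero trigonometric polynomials, and it cannot vanish identically. $\Box$

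\medskip

As an example, consider a chain with fixed ends,
$$
\bH=\frac12\sum_{j=1}^n{\bf p}_j^2+\frac12\sum_{j=0}^n({\bf q}_{j+1}-{\bf q}_j)^2,\qquad {\bf q}_0={\bf q}_{n+1}=0,
$$
and let $L$ be the first atom. Repeated commutators of ${\bf q}_1$ with $\bH$ span all the positions and momenta, so there is no dark mode. Nevertheless, for $n\ge4$ the chain has subspaces of every finite dimension on which the state of the first atom, at every time, carries no information about the initial state. No subspace of infinite dimension has this property.

\section{Conclusion}

Graphs generated by the dynamics of coupled oscillators have exact anticliques even when the noise reaches every mode. For positive definite Hamiltonians this is guaranteed precisely when fewer than one third of the modes are exposed to the noise. Dark modes are needed only for anticliques of infinite rank. We have not determined the sharp threshold for arbitrary quadratic Hamiltonians or for an unknown position of the noise. The case $n=2k+1$ on a bounded time interval and the optimal growth exponents also remain open.

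\end{document}
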